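\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hP}{\widehat P}
\newcommand{\hE}{\widehat E}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Maximal Displacement of Subcritical Branching Random Walks with Arbitrary Offspring Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be the largest position occupied by a subcritical branching random walk during its first $n$ generations, and let $M=\sup_n M_n$. Under a Cram\'er condition on the steps, and with no condition on the offspring law beyond subcriticality, we prove that
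\[
P(M\ge x)\sim \kappa\, U(x),
\]
where $U$ solves an explicit first order differential equation. The exact tail was previously known under the $L\log L$ condition, which holds precisely when $U$ is asymptotically exponential. In the same generality we show that $P(M_n\ge x\mid M\ge x)$ passes from $0$ to $1$ along a Gaussian profile, whose centre is in general a nonlinear function of $x$. This extends the sharp transition conjectured by Neuman and Zheng, and proved under $L\log L$ by Hou and Zhang, to every offspring law, and it describes the behaviour at the critical speed. For integer steps and speeds above the critical one, we find the exact asymptotics of $P(M_n\ge cn)$ under $L\log L$, and the exponential rate in general.
\end{abstract}

\section{Introduction and Main results}

The range of a spatial population that is bound to die out was first studied by Sawyer and Fleischman \cite{SF}, for branching Brownian motion. For critical branching random walks, Lalley and Shao \cite{LS} showed that the all-time maximum $M$ has a tail of order $x^{-2}$.

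The subcritical case was taken up by Neuman and Zheng \cite{NZ}. They considered centred integer steps $X$ with all positive exponential moments, and offspring laws $\{p_k\}$ with mean $m<1$ and a finite third moment. With $\gamma>0$ defined by $mE(e^{\gamma X})=1$, they proved that $e^{\gamma n}P(M\ge n)$ is bounded away from zero and infinity, and that it converges when the steps are bounded above and ``nearly right-continuous''. For the maximum $M_n$ up to generation $n$, they showed that $e^{\gamma cn}P(M_n\ge cn)$ stays away from zero for small $c$ and tends to zero for large $c$. They conjectured that a single threshold separates the two regimes.

Fu and Hong obtained the convergence under a second moment assumption (see the account in \cite[Section 1.1]{Hou}). The strongest result known to us is due to Hou and Zhang \cite{HZ}. Assuming $E(Xe^{\gamma X})<\infty$ and
\begin{equation}\label{LlogL}
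\sum_{k\ge1}(k\log k)\,p_k<\infty,
\end{equation}
they proved that $e^{\gamma x}P(M\ge x)$ has a positive limit. They also confirmed the conjecture, with threshold $mE(Xe^{\gamma X})$; the threshold itself is not covered by their theorem. Steps for which $\gamma$ does not exist are treated by Hou \cite{Hou}. For walks that drift to $-\infty$ and have a fixed number of children and non-lattice steps, Buraczewski and Ma\'slanka \cite{BM} proved a central limit theorem and sharp large deviation estimates for the first passage time.

Condition \eqref{LlogL} cannot be weakened if the tail is to be purely exponential \cite{HZ}. In this paper we determine the exact tail without it. We also find the shape of the transition for $M_n$, and the decay of $P(M_n\ge cn)$ beyond the transition.

\medskip
\textbf{The model:} The process starts from one particle at the origin. In one time step each particle makes a jump with law $F$, and is then replaced, at its new position, by $k$ children with probability $p_k$. All jumps and family sizes are independent. We assume that $m=\sum_k kp_k\in(0,1)$, and nothing else about $\{p_k\}$. Let $M_n$ be the largest position of a particle in generations $0,\dots,n$, and let $M=\sup_nM_n$.

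Let $X$ be a real random variable with law $F$, and put $\Lambda(\lambda)=\log E(e^{\lambda X})$. Throughout the paper $X$ is not constant, and there is $\gamma>0$ such that
\begin{equation}\label{cramer}
m\,e^{\Lambda(\gamma)}=1\quad\mbox{and}\quad \Lambda(\lambda)<\infty\ \mbox{ for some }\lambda>\gamma .
\end{equation}

\paragraph{Notation.}
Let $\mu=\Lambda'(\gamma)=mE(Xe^{\gamma X})$ and $\sigma^2=\Lambda''(\gamma)$. Both are positive, since $\Lambda$ is strictly convex and $\Lambda(0)<\Lambda(\gamma)$. Let $\G$ be the closed subgroup of $\R$ generated by the support of $F$. It is either $\R$ or a lattice. Define
\[
Q(s)=1-\sum_{k\ge0}p_k(1-s)^k,\qquad \phi(s)=\frac{Q(s)}{s},\qquad \ol m(r)=\sum_{k>r}kp_k .
\]
The function $Q$ is increasing and concave on $[0,1]$, so $\phi$ is continuous and nonincreasing, with $\phi(0)=m$ and $\phi(1)=1-p_0>0$.

Fix $\eta\in(0,\gamma/2)$ with $\Lambda(\gamma+3\eta)<\infty$. For $s\in[0,1]$ let $\Gamma(s)$ be the solution in $[\gamma,\gamma+\eta]$ of
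\begin{equation}\label{Gamma}
\phi(s)\,e^{\Lambda(\Gamma(s))}=1 .
\end{equation}
A solution exists for all small $s$. When there is none we put $\Gamma(s)=\gamma+\eta$, and for $s>1$ we put $\Gamma(s)=\Gamma(1)$. Then $\Gamma$ is continuous and nondecreasing, and $\Gamma(0)=\gamma$. Finally define $U:[0,\infty)\to(0,1]$ by
\begin{equation}\label{U}
\int_{U(x)}^1\frac{ds}{s\,\Gamma(s)}=x,\qquad\mbox{equivalently}\qquad U'=-U\,\Gamma(U),\quad U(0)=1 .
\end{equation}
A different choice of $\eta$ changes $U$ only by an asymptotically constant factor.

Our first result gives the tail of $M$.

\begin{theorem}\label{thm-tail}
Assume \eqref{cramer}. For every offspring law with mean $m\in(0,1)$ there is $\kappa\in(0,\infty)$ such that
\[
\lim_{x\to\infty,\ x\in\G}\frac{P(M\ge x)}{U(x)}=\kappa .
\]
\end{theorem}

\begin{cor}\label{cor-tail}
Assume \eqref{cramer}, and let $x\to\infty$ in $\G$.
\begin{itemize}
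\item[\bf(a)] $e^{\gamma x}P(M\ge x)$ converges, and the limit is positive if and only if \eqref{LlogL} holds.
\item[\bf(b)] Suppose that $p_k=A\beta k^{-2}(\log k)^{-1-\beta}$ for all large $k$, where $A>0$ and $1/2<\beta\le1$. Then for some $\kappa'\in(0,\infty)$,
\[
P(M\ge x)\sim\kappa' e^{-\gamma x}\times
\begin{cases}
x^{-A/(m\mu\gamma)},&\beta=1,\\[3pt]
\exp\Big(-\dfrac{A\,x^{1-\beta}}{m\mu\gamma^\beta(1-\beta)}\Big),&\beta<1.
\end{cases}
\]
\end{itemize}
\end{cor}

\begin{remark}
Condition \eqref{cramer} is weaker than the assumptions on the steps in \cite{NZ}. It is slightly stronger than the condition $E(Xe^{\gamma X})<\infty$ of \cite{HZ}, but that condition is no longer sufficient once \eqref{LlogL} fails. To see this, take $X$ with $mE(e^{\gamma X})=1$ and $P(X\ge x)\asymp x^{-3}e^{-\gamma x}$. Then $E(Xe^{\gamma X})<\infty$, while $P(M\ge x)\ge(1-p_0)P(X\ge x)$. So the formula in Corollary \ref{cor-tail}(b) is false for these steps when $\beta<1$.
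\end{remark}

The second result concerns the time needed to reach a high level. Let $\Phi$ be the standard normal distribution function, and define
\begin{equation}\label{t}
t(x)=\int_0^x\frac{dy}{\Lambda'\big(\Gamma(U(y))\big)} .
\end{equation}
Note that $t(x)\le x/\mu$ and $t(x)\sim x/\mu$.

\begin{theorem}\label{thm-clt}
Assume \eqref{cramer}. For every offspring law with mean $m\in(0,1)$,
\[
\lim_{x\to\infty}\ \sup_{n\ge0}\bigg|P(M_n\ge x\mid M\ge x)-\Phi\bigg(\frac{n-t(x)}{\sqrt{\sigma^2x/\mu^3}}\bigg)\bigg|=0 .
\]
\end{theorem}

\begin{cor}\label{cor-clt}
Assume \eqref{cramer}.
\begin{itemize}
\item[\bf(a)] $P(M_n\ge cn\mid M\ge cn)$ tends to $1$ if $0<c<\mu$, and to $0$ if $c>\mu$.
\item[\bf(b)] If $\sqrt{\log r}\ \ol m(r)\to A\in[0,\infty]$ as $r\to\infty$, then
\[
\lim_{n\to\infty}P(M_n\ge \mu n\mid M\ge \mu n)=\Phi\bigg(\frac{2\sigma A}{m\sqrt{\gamma\mu^3}}\bigg).
\]
In particular, the limit is $1/2$ under \eqref{LlogL}.
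\end{itemize}
\end{cor}

\begin{remark}
Under \eqref{LlogL}, Theorem \ref{thm-tail} and Corollary \ref{cor-clt}(a) are the results of \cite{HZ}. Theorem \ref{thm-clt} and Corollary \ref{cor-clt}(b) are, to our knowledge, new even under the assumptions of \cite{NZ}. Part (b) shows that $t(x)$ cannot in general be replaced by the linear centring $x/\mu$ that appears in \cite{BM}.
\end{remark}

For speeds above $\mu$ we work with integer steps, as in \cite{NZ}. If $\G=\Z$, let $d$ be the largest integer such that $X\in b+d\Z$ almost surely for some integer $b$. Then $b$ and $d$ are coprime.

\begin{theorem}\label{thm-fast}
Assume \eqref{cramer} and $\G=\Z$. Let $\lambda>\gamma$ be an interior point of $\{\Lambda<\infty\}$, and put $c=\Lambda'(\lambda)$ and $\Psi=\log m+\Lambda(\lambda)>0$. There are constants $\kappa_r\in[0,\infty)$, $r\in\Z/d\Z$, such that for all integers $x_n=cn+o(\sqrt n)$,
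\begin{equation}\label{fast}
\sqrt n\;e^{\lambda x_n-n\Psi}\,P(M_n\ge x_n)=\kappa_{x_n-nb}+o(1).
\end{equation}
\begin{itemize}
\item[\bf(a)] If \eqref{LlogL} holds, then every $\kappa_r$ is positive. Otherwise every $\kappa_r$ is zero.
\item[\bf(b)] In both cases $n^{-1}\log P(M_n\ge x_n)\to\Psi-\lambda c$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\Lambda$ is finite on $[0,\infty)$, this covers every $c$ strictly between $\mu$ and the essential supremum of $X$. Estimates of the same form were proved in \cite{BM} in the setting described above, and by Luo \cite{Luo} for the maximum of a single generation. When $c>\mu$ and \eqref{LlogL} fails, we do not identify the subexponential factor.
\end{remark}

The Feynman--Kac approach to these problems comes from \cite{LS,NZ}. We combine it with an exponential tilt that depends on the position. Such tilts were used by Denisov, Korshunov and Wachtel \cite{DKW} for stationary laws of asymptotically homogeneous Markov chains, and are a discrete form of the Liouville--Green approximation. Here the tilt is built from the unknown tail itself. It is therefore monotone, and monotonicity takes the place of a moment condition.

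\paragraph{Organization of the paper:}
Section \ref{sec-heur} explains informally where $U$ and $t$ come from. Section \ref{sec-FK} sets up the tilted Feynman--Kac formula. Theorem \ref{thm-tail} and its corollary are proved in Section \ref{sec-tail}, Theorem \ref{thm-clt} and its corollary in Section \ref{sec-clt}, and Theorem \ref{thm-fast} in Section \ref{sec-fast}.

\section{Heuristics for Theorems \ref{thm-tail} and \ref{thm-clt}}\label{sec-heur}

This section is not used in the proofs. Consider first the degenerate walk $X\equiv1$. Then $u(n)=P(M\ge n)$ is the probability that generation $n$ is nonempty, and $u(n+1)=\phi(u(n))u(n)$. Since $\Gamma=-\log\phi$ near zero, for large $n$ this reads
\[
\log u(n+1)-\log u(n)=-\Gamma(u(n)),
\]
which is the Euler scheme for \eqref{U}. The error in one step is of order $\Gamma(u(n))-\Gamma(u(n+1))$. These errors have a finite sum, however slowly $\Gamma(s)$ approaches $\gamma$.

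For general steps, $u(x)=E[\phi(u(x-X))u(x-X)]$. If $\phi(u(\cdot))$ is frozen at its value at $x$, this becomes a linear equation, solved by an exponential with rate $\Gamma(u(x))$. This again suggests \eqref{U}. It also suggests that a successful line of descent, when it still has distance $y$ to cover, moves like the walk tilted by $\Gamma(U(y))$. Its speed is then $\Lambda'(\Gamma(U(y)))$, which leads to the travel time \eqref{t}.

\section{A Feynman--Kac Formula with a Variable Tilt}\label{sec-FK}

In this section we introduce two Markov chains and compare them. The letter $C$ denotes finite constants that may change from line to line.

Let $u_n(x)=P(M_n\ge x)$ and $u(x)=P(M\ge x)$. These functions equal $1$ on $(-\infty,0]$, and $u_0=0$ on $(0,\infty)$. Since the population dies out, $u_n\uparrow u$. Conditioning on the first generation, as in \cite{LS,NZ}, gives for $x>0$ and $n\ge1$
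\begin{equation}\label{rec}
u_n(x)=E\,Q(u_{n-1}(x-X)),\qquad u(x)=E\,Q(u(x-X)).
\end{equation}
As $Q(s)\le ms$, induction on $n$ gives the upper bound in
\begin{equation}\label{crude}
0<u(x)\le e^{-\gamma x},\qquad x\in\R .
\end{equation}
The lower bound holds because $p_0<1$ and $P(X>0)>0$.

Put $v=Q(u)$ and $a=\phi(u)$. Then $v$ is positive and nonincreasing, $a$ is nondecreasing with values in $[1-p_0,m]$, and
\begin{equation}\label{lin}
v(x)=a(x)\,E\,v(x-X),\qquad x>0 .
\end{equation}
Define on $\R$
\[
\theta(x)=\Gamma(u(x)),\qquad\Theta(x)=\int_0^x\theta(y)\,dy,\qquad w(x)=v(x)e^{\Theta(x)} .
\]
The function $\theta$ is nonincreasing, takes values in $[\gamma,\gamma+\eta]$, and tends to $\gamma$ at $+\infty$. By \eqref{Gamma} there is $x_0\ge0$ such that $a(x)=e^{-\Lambda(\theta(x))}$ for $x>x_0$. Let
\[
D(x,z)=\Theta(x)-\Theta(x-z)-\theta(x)z .
\]
The monotonicity of $\theta$ gives
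\begin{equation}\label{D}
0\le D(x,z)\le|z|\,|\theta(x-z)-\theta(x)|\le\eta|z| .
\end{equation}

Let $F_\lambda(dz)=e^{\lambda z-\Lambda(\lambda)}F(dz)$. For $\lambda\in[\gamma,\gamma+\eta]$ these laws are dominated by the measure $\ol F(dz)=(e^{\gamma z}+e^{(\gamma+\eta)z})F(dz)$. By the choice of $\eta$,
\begin{equation}\label{Fbar}
\int e^{2\eta|z|}\,\ol F(dz)<\infty .
\end{equation}
From the definitions, for $x>x_0$,
\begin{equation}\label{kernel}
\frac{a(x)v(x-z)}{v(x)}F(dz)=e^{D(x,z)}\,\frac{w(x-z)}{w(x)}\,F_{\theta(x)}(dz).
\end{equation}
By \eqref{lin}, the left side is a probability measure for every $x>0$.

We consider two laws for a Markov chain $(Y_j)_{j\ge0}$ started at $x$, with natural filtration $(\mathcal F_j)$ and steps $\xi_j=Y_{j-1}-Y_j$. Let $\tau_L=\min\{j\ge0:Y_j\le L\}$.
\begin{itemize}
\item Under $\hP^x$, the step from $y$ has law $F_{\theta(y)}$.
\item Under $P_*^x$, the step from $y>0$ has law $a(y)v(y-z)F(dz)/v(y)$, and the chain is stopped at $\tau_0$.
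\end{itemize}
For measurable $f\ge0$ and $L\ge0$ we write
\[
\|f\|_L=\sum_{k\ge\lfloor L\rfloor}\ \sup_{[k,k+1]}f .
\]
If $\|f\|_0<\infty$, then $\|f\|_L\to0$ as $L\to\infty$.

\begin{lemma}\label{lem-occ}
There is $C$ such that, for all $x>L\ge0$:
\begin{itemize}
\item[\bf(a)] $\hP^x(Y_j\ge y)\le e^{\gamma(x-y)}m^j$ for all $j$ and $y$. In particular $\tau_L<\infty$, $\hP^x$-almost surely.
\item[\bf(b)] $\hE^x\sum_{j<\tau_L}f(Y_j)\le C\|f\|_L$ for all measurable $f\ge0$.
\item[\bf(c)] $\hP^x(Y_{\tau_L}<L-r)\le Ce^{-\eta r}$ for all $r\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda\in[\gamma,\gamma+\eta]$, the convexity of $\Lambda$ gives
\[
\int e^{-\gamma z}F_\lambda(dz)=e^{\Lambda(\lambda-\gamma)-\Lambda(\lambda)}\le e^{\Lambda(0)-\Lambda(\gamma)}=m .
\]
Hence $\hE^x e^{\gamma Y_j}\le m^je^{\gamma x}$, which implies (a). By (a) and the strong Markov property at the first visit, the expected number of visits to an interval of length one is at most $e^\gamma/(1-m)$. This proves (b). By \eqref{Fbar}, a step from $y>L$ lands below $L-r$ with probability at most $Ce^{-\eta(y-L+r)}$. Applying (b) to this function of $y$ gives (c).
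\end{proof}

The next lemma contains the estimate that replaces \eqref{LlogL}. Define
\[
\omega(x)=\int|z|e^{\eta|z|}\,|\theta(x-z)-\theta(x)|\,\ol F(dz),\qquad
B_L=\exp\sum_{j<\tau_L}D(Y_j,\xi_{j+1})\ge1 .
\]

\begin{lemma}\label{lem-B}
We have $\|\omega\|_0<\infty$. Moreover, $\eps_L:=\sup_x\hE^x(B_L-1)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $l=\lceil|z|\rceil$. Since $\theta$ is monotone with oscillation at most $\eta$,
\[
\sum_{k\ge0}\sup_{x\in[k,k+1]}|\theta(x-z)-\theta(x)|\le\sum_{k\ge0}\big(\theta(k-l)-\theta(k+1+l)\big)\le\eta(2l+1).
\]
Together with \eqref{Fbar} this gives $\|\omega\|_0<\infty$.

The second claim follows by Khas'minskii's classical argument. Write $D_j=D(Y_j,\xi_{j+1})$. By \eqref{D} and the inequality $e^D-1\le De^D$,
\[
\hE^x\big(e^{D_j}-1\mid\mathcal F_j\big)\le\omega(Y_j).
\]
Let $b_n=\sup_x\hE^x\exp\sum_{j<\tau_L\wedge n}D_j$. This is nondecreasing in $n$, and finite by \eqref{D} and \eqref{Fbar}. We have
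\[
\exp\Big(\sum_{j<\tau_L\wedge n}D_j\Big)=1+\sum_{j<\tau_L\wedge n}(e^{D_j}-1)\exp\Big(\sum_{j<i<\tau_L\wedge n}D_i\Big).
\]
The Markov property at time $j+1$ and Lemma \ref{lem-occ}(b) give $b_n\le1+C\|\omega\|_L\,b_n$. So $b_n\le(1-C\|\omega\|_L)^{-1}$ for large $L$, and we let $n\to\infty$.
\end{proof}

We can now state the Feynman--Kac formula.

\begin{lemma}\label{lem-FK}
Let $x>L\ge x_0$. On $\mathcal F_{\tau_L}$ the law $P_*^x$ has density $B_L\,w(Y_{\tau_L})/w(x)$ with respect to $\hP^x$. In particular,
\begin{equation}\label{FK}
w(x)=\hE^x\big(B_L\,w(Y_{\tau_L})\big).
\end{equation}
\end{lemma}

\begin{proof}
On $\{\tau_0\ge j\}$, the first $j$ steps under $P_*^x$ have density
\begin{equation}\label{dens}
\frac{v(Y_j)}{v(x)}\prod_{i<j}a(Y_i)\le m^j\,\frac{v(Y_j)}{v(x)}
\end{equation}
with respect to independent steps with law $F$. Thus $P_*^x(\tau_0\ge j)\le m^j/v(x)$, and $\tau_L$ is almost surely finite under both laws. Multiplying \eqref{kernel} along a path gives the asserted density on each event $\{\tau_L=j\}$.
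\end{proof}

\section{Proof of Theorem \ref{thm-tail}}\label{sec-tail}

We show that $w$ is bounded, then that it converges, and finally that $e^{-\Theta}$ can be replaced by $U$.

\begin{lemma}\label{lem-bdd}
$\sup_{\R}w<\infty$ and $\inf_{[0,\infty)}w>0$. Consequently, for some $K\ge1$,
\begin{equation}\label{asymp}
K^{-1}e^{-\Theta(x)}\le u(x)\le Ke^{-\Theta(x)},\qquad x\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $L\ge x_0$ with $\eps_L\le1$. On $(-\infty,L]$ we have $w\le e^{\Theta(L)}$, so \eqref{FK} gives $w\le2e^{\Theta(L)}$ everywhere. The function $w$ is bounded away from zero on compact sets. Choose $r$ so that the bound in Lemma \ref{lem-occ}(c) is at most $1/2$. Since $B_L\ge1$, \eqref{FK} gives $w(x)\ge\frac12\inf_{[L-r,L]}w$ for $x>L$. Finally, $u=we^{-\Theta}/a$.
\end{proof}

We use the Choquet--Deny theorem \cite{CD}. It states that if the support of a probability measure $\nu$ generates the closed group $\G$, then every bounded continuous function $\psi$ on $\G$ with $\psi(y)=\int\psi(y-z)\nu(dz)$ for all $y$ is constant.

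\begin{lemma}\label{lem-conv}
As $x\to\infty$ in $\G$, $w(x)$ converges to a limit $w_\infty\in(0,\infty)$.
\end{lemma}

\begin{proof}
We first show that, for each $r>0$,
\begin{equation}\label{osc}
o_r(L):=\sup_{y\in\G\cap[0,r]}|w(L-y)-w(L)|\to0\quad\mbox{as }L\to\infty\mbox{ in }\G .
\end{equation}
Let $L_n\to\infty$ in $\G$. The functions $y\mapsto e^{\Theta(L_n)}v(L_n+y)$ are nonincreasing, and by Lemma \ref{lem-bdd} they are uniformly bounded on compact sets. By Helly's theorem, along a subsequence they converge pointwise to a nonincreasing function $g$. Also $\Theta(L_n+y)-\Theta(L_n)\to\gamma y$ locally uniformly. So $w(L_n+y)\to\psi(y):=e^{\gamma y}g(y)$, and $\psi$ is bounded.

Integrating \eqref{kernel} gives
\[
w(x)=\int e^{D(x,z)}w(x-z)F_{\theta(x)}(dz),\qquad x>x_0 .
\]
Take $x=L_n+y$. By \eqref{D}, \eqref{Fbar} and dominated convergence, $\psi(y)=\int\psi(y-z)F_\gamma(dz)$ for all $y$.

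If $\G$ is a lattice, then $\psi$ is constant on $\G$ by the Choquet--Deny theorem. If $\G=\R$, the theorem shows that $y\mapsto\delta^{-1}\int_y^{y+\delta}\psi$ is constant for each $\delta>0$. Letting $\delta\downarrow0$, we see that $e^{\gamma y}g(y+)$ is constant. As $g$ is monotone, it follows that $g$ is continuous and $\psi$ is constant. Monotone functions that converge to a continuous limit do so locally uniformly. In both cases, then, $o_r(L_n)\to0$ along the subsequence. This proves \eqref{osc}.

Now let $x>L\ge x_0$, with $x,L\in\G$. Then $Y_{\tau_L}\in\G$, and \eqref{FK} together with Lemmas \ref{lem-occ}(c) and \ref{lem-bdd} gives
\[
|w(x)-w(L)|\le C\eps_L+o_r(L)+Ce^{-\eta r}.
\]
The right side does not depend on $x$, and it tends to zero if we let $L\to\infty$ and then $r\to\infty$. So $w$ satisfies the Cauchy criterion along $\G$. The limit is positive by Lemma \ref{lem-bdd}.
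\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tail}]
Let $V=e^{-\Theta}$. Since $a(x)\to m$, Lemma \ref{lem-conv} gives $u(x)\sim(w_\infty/m)V(x)$ along $\G$. It remains to compare $V$ with $U$.

We substitute $s=V(y)$, for which $|ds|/s=\theta(y)\,dy\ge\gamma\,dy$. For any $K\ge1$ this gives
\begin{equation}\label{tele}
\int_0^\infty\big[\Gamma(KV(y))-\Gamma(V(y)/K)\big]dy
\le\frac1\gamma\int_0^1\big[\Gamma(Ks)-\Gamma(s/K)\big]\frac{ds}s
\le\frac{2\eta\log K}{\gamma}.
\end{equation}
For the last inequality, note that the integral over $[\delta,1]$ equals $\int_{1/K}^K\Gamma(s)\,ds/s-\int_{\delta/K}^{\delta K}\Gamma(s)\,ds/s$. By \eqref{asymp} and \eqref{tele}, $\theta-\Gamma(V)$ is integrable on $[0,\infty)$. Hence there is $x_1\in\R$ such that
\[
\int_{V(x)}^1\frac{ds}{s\,\Gamma(s)}=\int_0^x\frac{\theta(y)}{\Gamma(V(y))}\,dy=x+x_1+o(1).
\]
By \eqref{U} this means that $V(x)=U(x+x_1+o(1))$. Since $(\log U)'\to-\gamma$, we get $V(x)\sim e^{-\gamma x_1}U(x)$, and the theorem follows.
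\end{proof}

Both $u/V$ and $U/V$ are now known to be bounded above and below on $[0,\infty)$. So \eqref{tele} also gives
\begin{equation}\label{thetaU}
\int_0^\infty|\theta(y)-\Gamma(U(y))|\,dy<\infty .
\end{equation}

To prove the corollaries we express $\Gamma$ in terms of the offspring law. Taylor expansion in \eqref{Gamma} gives, as $s\to0$,
\begin{equation}\label{Taylor}
\Gamma(s)-\gamma=\frac{m-\phi(s)}{m\mu}+O\big((m-\phi(s))^2\big).
\end{equation}

\begin{lemma}\label{lem-phi}
For $0<s<1$ and $r>1$,
\begin{equation}\label{sand}
\Big(1-\frac1r\Big)\,\ol m\Big(\frac rs\Big)\le m-\phi(s)\le\frac mr+\ol m\Big(\frac1{rs}\Big).
\end{equation}
Moreover, \eqref{LlogL} holds if and only if $\int_0^1(m-\phi(s))\,ds/s<\infty$.
\end{lemma}

\begin{proof}
We have $m-\phi(s)=\sum_{k\ge1}kp_k\varrho_k$, where $\varrho_k=1-(1-(1-s)^k)/(ks)\in[0,1]$. The bounds $1-1/(ks)\le\varrho_k\le ks$ give \eqref{sand}. For the second claim, take $r=2$ on the left and $r=s^{-1/2}$ on the right, and integrate against $ds/s$.
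\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tail}]
(a) By \eqref{U}, $e^{\gamma x}U(x)$ decreases to
\[
\exp\Big(-\int_0^1\frac{\Gamma(s)-\gamma}{s\,\Gamma(s)}\,ds\Big).
\]
By \eqref{Taylor} and Lemma \ref{lem-phi}, this is positive exactly when \eqref{LlogL} holds.

(b) Here $\ol m(r)=A(\log r)^{-\beta}+O(1/r)$. Write $\ell=\log(1/s)$, and take $r=\ell^2$ in \eqref{sand}. With \eqref{Taylor} we obtain
\[
\Gamma(s)=\gamma+\frac{A}{m\mu}\ell^{-\beta}+O(\ell^{-2\beta}\log\ell).
\]
Since $\log(1/U(y))\sim\gamma y$, integrating \eqref{U} gives $\log(1/U(y))=\gamma y+O(y^{1-\beta}\log y)$. Therefore
\[
\Gamma(U(y))=\gamma+\frac{A}{m\mu}(\gamma y)^{-\beta}+O(y^{-2\beta}\log y).
\]
The error term is integrable because $\beta>1/2$. Integrating \eqref{U} once more gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm-clt}}\label{sec-clt}

We prove a central limit theorem for $\tau_L$ under $\hP^x$, and then relate $\tau_L$ to the branching random walk through $P_*^x$.

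We use the martingale central limit theorem \cite[Section 3.2]{HH} in the following form. Suppose that, in an array of martingale differences, the row sums of conditional variances converge in probability to a constant $s^2$, and the row sums of third absolute moments tend to zero. Then the row sums converge in law to $N(0,s^2)$.

\begin{lemma}\label{lem-tau}
Fix $L\ge0$. Under $\hP^x$, as $x\to\infty$, $(\tau_L-t(x))/\sqrt x$ converges in law to $N(0,\sigma^2/\mu^3)$.
\end{lemma}

\begin{proof}
Let $\nu(y)=\Lambda'(\theta(y))\ge\mu$ and $\hat t(x)=\int_0^xdy/\nu(y)$. The function $1/\Lambda'$ is Lipschitz on $[\gamma,\gamma+\eta]$. So $\hat t-t$ is bounded on $[0,\infty)$ by \eqref{thetaU}, and
\[
|\hat t(y)-\hat t(y-z)-z/\nu(y)|\le C|z|\,|\theta(y-z)-\theta(y)| .
\]
Put $\Delta_j=(\xi_{j+1}/\nu(Y_j)-1)\one_{\{j<\tau_L\}}$. Summing the last estimate along the path gives
\[
\hat t(x)-\hat t(Y_{\tau_L})=\tau_L+\sum_j\Delta_j+R,\qquad \hE^x|R|\le C\|\omega\|_0,
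\]
by Lemma \ref{lem-occ}(b). By Lemma \ref{lem-occ}(c), $\hE^x|\hat t(Y_{\tau_L})|$ is bounded in $x$. Hence
\begin{equation}\label{decomp}
\sup_{x>L}\ \hE^x\Big|\tau_L-t(x)+\sum_j\Delta_j\Big|<\infty .
\end{equation}

The $\Delta_j$ are martingale differences. They satisfy $\hE^x|\Delta_j|^3\le C\hP^x(j<\tau_L)$ and
\[
\hE^x(\Delta_j^2\mid\mathcal F_j)=q(Y_j)\one_{\{j<\tau_L\}},\qquad q(y):=\frac{\Lambda''(\theta(y))}{\nu(y)^2}.
\]
The function $q$ is bounded and tends to $\sigma^2/\mu^2$ at $+\infty$.

By Lemma \ref{lem-occ}(a), for a suitable constant $C_1$ we have $\hP^x(\tau_L>C_1x)\to0$, and $\hE^x\tau_L\le C_1x$ for large $x$. So $\sum_j\Delta_j$ has variance $O(x)$, and \eqref{decomp} shows that $\tau_L/x\to1/\mu$ in probability. By Lemma \ref{lem-occ}(b), the expected time spent in a fixed bounded interval before $\tau_L$ is bounded in $x$. It follows that
\[
\frac1x\sum_{j<\tau_L}q(Y_j)\to\frac{\sigma^2}{\mu^3}\ \mbox{ in probability},\qquad x^{-3/2}\sum_j\hE^x|\Delta_j|^3\to0 .
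\]
Apply the martingale central limit theorem to $\Delta_j/\sqrt x$, $j\le C_1x$, and use \eqref{decomp}.
\end{proof}

By \eqref{asymp} we can fix an integer $l\ge1$ such that $2u(y)\le u(y-l)$ for all $y\ge l$. Define
\[
\zeta(y)=\frac2{1-p_0}\big(a(y)-a(y-l)\big).
\]
Since $a$ is monotone and bounded, $\|\zeta\|_0<\infty$.

\begin{lemma}\label{lem-link}
There is $C$ such that for all $x>L\ge l$ and all integers $n,k\ge0$,
\[
P_*^x(\tau_L\le n-k)-\frac{m^k}{v(L)}-\|\zeta\|_L\le\frac{u_n(x)}{u(x)}\le P_*^x(\tau_L\le n)+C\|\zeta\|_L .
\]
\end{lemma}

\begin{proof}
Let $h_n=Q(u_n)/Q(u)\in[0,1]$. This is nondecreasing in $n$, and $h_0=0$ on $(0,\infty)$. By \eqref{rec}, for $y>0$ and $n\ge1$,
\begin{equation}\label{onestep}
E_*^y\,h_{n-1}(Y_1)=\frac{a(y)u_n(y)}{v(y)}=\frac{u_n(y)}{u(y)} .
\end{equation}
Let $y\ge l$, $s=u(y)\le1/2$ and $\alpha=u_n(y)/u(y)$. Concavity gives $Q(\alpha s)\ge\alpha Q(s)$, and also $Q(s)-Q(\alpha s)\ge(1-\alpha)(Q(2s)-Q(s))$. Therefore
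\[
0\le Q(\alpha s)-\alpha Q(s)\le(1-\alpha)\big(2Q(s)-Q(2s)\big)\le2s\big(\phi(s)-\phi(2s)\big).
\]
We divide by $Q(s)\ge(1-p_0)s$ and use $\phi(2s)\ge a(y-l)$, to get
\begin{equation}\label{gap}
0\le h_n(y)-\frac{u_n(y)}{u(y)}\le\zeta(y).
\end{equation}
Iterating \eqref{onestep} and \eqref{gap} up to time $\tau_L\wedge n$ yields
\begin{equation}\label{iter}
0\le h_n(x)-E_*^x\big(h_{n-\tau_L}(Y_{\tau_L});\,\tau_L\le n\big)\le E_*^x\sum_{j<\tau_L}\zeta(Y_j).
\end{equation}

By \eqref{dens} and Lemma \ref{lem-bdd}, for every $y>0$,
\[
P_*^y(Y_j\ge y-1,\ j<\tau_0)\le m^j\,\frac{v(y-1)}{v(y)}\le Cm^j .
\]
As in Lemma \ref{lem-occ}(b), the right side of \eqref{iter} is therefore at most $C\|\zeta\|_L$. With \eqref{gap}, this proves the upper bound.

For the lower bound, note that $u-u_k$ is at most the probability that generation $k+1$ is nonempty, which is at most $m^k$. Since $Q'\le1$, we get $h_k(y)\ge1-m^k/v(L)$ for all $y\le L$. Insert this in \eqref{iter} on the event $\{\tau_L\le n-k\}$, and use \eqref{gap} with $\zeta(x)\le\|\zeta\|_L$.
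\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
Rounding $x$ up to a point of $\G$ does not change the events involved, and it changes $t(x)$ by a bounded amount. So we may assume that $x\in\G$. For $L\ge\max(x_0,l)$ let
\[
\delta_L=\limsup_{x\to\infty,\ x\in\G}\hE^x\Big|B_L\frac{w(Y_{\tau_L})}{w(x)}-1\Big| .
\]
By Lemmas \ref{lem-occ}(c), \ref{lem-B}, \ref{lem-bdd} and \ref{lem-conv},
\[
\delta_L\le C\eps_L+Ce^{-\eta L/2}+\sup_{y\in\G,\ y\ge L/2}\Big|\frac{w(y)}{w_\infty}-1\Big|\longrightarrow0\quad\mbox{as }L\to\infty .
\]
By Lemma \ref{lem-FK}, the expectation in the definition of $\delta_L$ bounds $|P_*^x(\tau_L\le n)-\hP^x(\tau_L\le n)|$ for all $n$. The distribution functions in Lemma \ref{lem-tau} converge uniformly, because the limit is continuous. Hence Lemma \ref{lem-link} gives, for each fixed $k$,
\[
\limsup_{x\to\infty,\ x\in\G}\ \sup_n\bigg|\frac{u_n(x)}{u(x)}-\Phi\bigg(\frac{n-t(x)}{\sqrt{\sigma^2x/\mu^3}}\bigg)\bigg|\le\delta_L+C\|\zeta\|_L+\frac{m^k}{v(L)} .
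\]
Let $k\to\infty$, and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-clt}]
Part (a) follows from $t(x)\sim x/\mu$. For (b), taking $r=\log^2(1/s)$ in \eqref{sand} gives $\sqrt{\log(1/s)}\,(m-\phi(s))\to A$. By \eqref{Taylor} and $\log(1/U(y))\sim\gamma y$,
\[
\sqrt y\,\bigg(\frac1\mu-\frac1{\Lambda'(\Gamma(U(y)))}\bigg)\to\frac{\sigma^2A}{m\mu^3\sqrt\gamma}.
\]
Integrating, we find that $(x/\mu-t(x))/\sqrt x\to2\sigma^2A/(m\mu^3\sqrt\gamma)$. Now apply Theorem \ref{thm-clt} with $x=\mu n$. Under \eqref{LlogL} we have $\ol m(r)\log r\to0$, so that $A=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-fast}}\label{sec-fast}

Let $(W_j)$ be a random walk started at $0$, with step law $F$ under $P$ and $F_\lambda$ under $\tP$. Put $\chi=d/\sqrt{2\pi\Lambda''(\lambda)}$. Gnedenko's local limit theorem \cite[Chapter VII]{Petrov} states that
\begin{equation}\label{LLT}
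\sup_{z\in Nb+d\Z}\Big|\sqrt N\,\tP(W_N=z)-\chi\, e^{-(z-cN)^2/(2N\Lambda''(\lambda))}\Big|\to0 .
\end{equation}
In particular $\tP(W_N=z)\le C/\sqrt N$ for all $z$ and all $N\ge1$. We first extend \eqref{LLT} to a weighted walk.

\begin{lemma}\label{lem-bridge}
Let $g_j:\Z\to[0,1]$, and let $G_k=\prod_{j=1}^kg_j(W_j)$ for $k\le\infty$. Let $z_N\in Nb+d\Z$ satisfy $z_N=cN+o(\sqrt N)$. Then
\[
\sqrt N\,\tE(G_{N-1};W_N=z_N)\to\chi\,\tE(G_\infty),
\]
provided that either $G_\infty=0$ almost surely, or the numbers $e_j=\sup_{z>cj/2}(1-g_j(z))$ have a finite sum.
\end{lemma}

\begin{proof}
For fixed $k$, the Markov property, \eqref{LLT} and dominated convergence give
\[
\sqrt N\,\tE(G_k;W_N=z_N)\to\chi\,\tE(G_k).
\]
Since $G_{N-1}\le G_k$ for $N>k$, and $G_k\downarrow G_\infty$, this settles the first case. In the second case we use
\[
0\le G_k-G_{N-1}\le\sum_{k<j<N}\big(e_j+\one_{\{W_j\le cj/2\}}\big).
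\]
By Chernoff's bound, $\tP(W_j\le cj/2)\le e^{-\delta j}$ for some $\delta>0$. Also $N/(N-j)\le j+1$ for $j<N$. Therefore
\[
\sqrt N\,\tE(G_k-G_{N-1};W_N=z_N)\le C\sum_{j>k}\big(e_j+\sqrt{j+1}\,e^{-\delta j}\big),
\]
which tends to zero as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fast}]
Let $x\ge1$ be an integer. We write $Q(s)=s\phi(s)$ in \eqref{rec}, and iterate until the walk first reaches $[x,\infty)$. This gives
\[
u_n(x)=\sum_{N=1}^nE\Big(\prod_{j=1}^N\phi\big(u_{n-j}(x-W_j)\big);\ \max_{j<N}W_j<x\le W_N\Big).
\]
The factor with $j=N$ equals $1-p_0$. Put $i=n-N$ and $y=W_N-x$, reverse the order of the $N$ steps, and pass to $\tP$. We obtain
\begin{equation}\label{rev}
e^{\lambda x-n\Psi}u_n(x)=\frac{1-p_0}m\sum_{i=0}^{n-1}\sum_{y\ge0}e^{-\lambda y-i\Psi}\,\tE\big(G^{i,y}_{n-i-1};\,W_{n-i}=x+y\big),
\end{equation}
where $G^{i,y}_k$ is formed as in Lemma \ref{lem-bridge} from the functions
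\[
g_j^{i,y}(z)=m^{-1}\phi\big(u_{i+j}(z-y)\big)\one_{\{z>y\}}\in[0,1].
\]
We check the hypothesis of that lemma for each fixed pair $(i,y)$.

\smallskip
\noindent\textbf{Case 1:} \eqref{LlogL} holds. By \eqref{crude}, $e_j\le1-\phi(e^{-\gamma(cj/2-y)})/m$ as soon as $cj/2>y$. This is summable, by Lemma \ref{lem-phi} and the monotonicity of $\phi$.

\smallskip
\noindent\textbf{Case 2:} \eqref{LlogL} fails. Since $c$ is the mean of the nondegenerate law $F_\lambda$, there is $c'>c$ with $q_0:=(1-p_0)P(X\ge c')\in(0,1)$. Following a single line of descent shows that $u_{i+j}(z)\ge q_0^j$ for $z\le c'j$. By the law of large numbers, $\tP$-almost surely $g_j^{i,y}(W_j)\le\phi(q_0^j)/m$ for all large $j$. By Lemma \ref{lem-phi}, $\sum_j(m-\phi(q_0^j))=\infty$. So $G_\infty^{i,y}=0$ almost surely.

\smallskip
Now take $x=x_n$, and restrict $n$ to a subsequence on which $x_n-nb\equiv r\pmod d$. The $(i,y)$ term in \eqref{rev} vanishes unless $r+y+ib\equiv0\pmod d$. After multiplication by $\sqrt n$ it is at most $C\sqrt{i+1}\,e^{-\lambda y-i\Psi}$, which is summable. Lemma \ref{lem-bridge} and dominated convergence give \eqref{fast}, with
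\[
\kappa_r=\frac{(1-p_0)\chi}m\sum_{\substack{i,y\ge0\\ r+y+ib\equiv0\ (\mathrm{mod}\ d)}}e^{-\lambda y-i\Psi}\,\tE\big(G_\infty^{i,y}\big).
\]
In Case 2 all these constants vanish.

For the lower bounds, take $y=0$ and choose $i\ge0$ with $r+ib\equiv0\pmod d$. This is possible because $b$ and $d$ are coprime. Let $A_k=\{W_j>cj/2\mbox{ for all }1\le j\le k\}$. The walk $W_j-cj/2$ has positive drift under $\tP$, so $\tP(A_\infty)>0$. By \eqref{crude},
\begin{equation}\label{low}
G_k^{i,0}\ge\one_{A_k}\prod_{j=1}^k\frac{\phi(e^{-\gamma cj/2})}m .
\end{equation}
In Case 1 the infinite product is positive, so $\kappa_r>0$. This proves (a).

In both cases the factors in \eqref{low} are positive and tend to $1$, so their product is $e^{-o(k)}$. Lemma \ref{lem-bridge} with $g_j(z)=\one_{\{z>cj/2\}}$ gives
\[
\sqrt n\,\tP(A_{n-i-1},\,W_{n-i}=x_n)\to\chi\,\tP(A_\infty)>0 .
\]
Hence the $(i,0)$ term in \eqref{rev} is at least $e^{-o(n)}$. Together with the upper bound contained in \eqref{fast}, this proves (b).
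\end{proof}

\end{document}
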